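\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{subsection}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQb}{{\overline{\QQ}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short computation of the geometric Galois groups of dynamical Belyi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouw, Ejder and Karemaker determined the geometric Galois groups of the
iterates of a normalized single-cycle Belyi map, for all but two
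combinatorial types. We give a short proof of their theorem. It rests on a
commutator that acts on only two of the subtrees below the root, and it
produces one recursive formula for the groups that is valid for every type,
including the two exceptional ones.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a rational function $f$ of degree $d$ with algebraic coefficients,
and write $f^n$ for its $n$th iterate. The Galois group $G_n=G_{n,\QQb}$ of
$f^n(x)-t$ over $\QQb(t)$ acts on the $d$-ary rooted tree $T_n$ formed by the
iterated preimages of $t$. The study of such groups and of their arithmetic
counterparts goes back to Odoni \cite{Odoni}; see \cite{Jones} for an overview.

This paper concerns \emph{normalized Belyi maps}, that is, maps which are
ramified exactly at $0,1,\infty$ and fix these three points. The degree and the
three ramification indices form the \emph{type} $(d;e_1,e_2,e_3)$. The groups
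$G_n$ were computed for $f(x)=-2x^3+3x^2$ in \cite{BFHJY}. Bouw, Ejder and
Karemaker \cite[Theorem 2.3.1]{BEK} then computed them for all types but two,
and their theorem underlies the arithmetic results of \cite{BEK} and
\cite{Ejder}. Recently Juul \cite{Juul} recovered the case $G_1=S_d$ from a
general criterion for fractal groups. Related lower bounds for compositions of
polynomials are proved in \cite{KNR}.

Both \cite{BEK} and \cite{Juul} study the kernel of $G_n\to G_{n-1}$, which
has $d^{n-1}$ components. They show that it contains $(A_d)^{d^{n-1}}$, and
they determine the space of its sign vectors in $\mathbb{F}_2^{d^{n-1}}$. In
\cite{BEK} the first step uses explicit generators, the simplicity of $A_d$,
and a separate check in small degree. The second step requires, in both
papers, inductive information on how the group acts on level $n-1$.

\bigskip
Our aim is a proof that needs neither step. We study the kernel of
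$G_n\to G_1$, which has only $d$ components. Let $g_1,g_2,g_3\in G_n$ be the
monodromy generators at $0,1,\infty$. The main observation
(Lemma~\ref{lem:two}) is that the relation $g_1g_2g_3=1$ forces the commutator
of $g_j^{e_j}$ and $g_{j+1}$ to have just two non-trivial components. Two such
commutators suffice to determine the group, and no knowledge of the structure
of $G_1$ or $G_{n-1}$ is required.

To state the result, let $G_1'$ be the commutator subgroup of $G_1$. For every
$m\geq1$, write $\chi$ for the natural map $G_m\to G_1\to G_1/G_1'$.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{intro1}
Let $f$ be a normalized Belyi map of any type. For a suitable labeling of the
tree and all $n\geq2$,
\[
G_n=\bigl\{((a_1,\ldots,a_d),\tau)\in G_{n-1}\wr G_1 \bigm|
\chi(a_1)\cdots\chi(a_d)=\chi(\tau)\bigr\}.
\]
\end{introtheorem}

For $G_1=S_d$ this recursion is the definition of the group $E_n$ of
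\cite{BEK} (Definition~\ref{def:En}). For $G_1=A_d$ with $d\geq5$ the
condition on $\chi$ is empty. The theorem of Bouw, Ejder and Karemaker follows
at once.

\begin{introtheorem}[Corollary \ref{cor:BEK}]\label{intro2}
Suppose that the type of $f$ is neither $(4;3,3,3)$ nor $(6;4,4,5)$. If some
$e_j$ is even, then $G_n\simeq E_n$ for all $n\geq1$. Otherwise $G_n$ is
isomorphic to the $n$-fold wreath product $A_d\wr\cdots\wr A_d$ for all
$n\geq1$.
\end{introtheorem}

The proof of Theorem~\ref{intro1} uses only basic covering theory and
elementary group theory. For Theorem~\ref{intro2} we quote the description of
the single group $G_1$ by Liu and Osserman \cite{LO}, as \cite{BEK} does.
Theorem~\ref{intro1} also settles the two excluded types
(Remark~\ref{rem:exc}).

Several ingredients are borrowed. Powers of the $g_j$, and the fact that
exactly one letter is moved by all three generators, are already used in
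\cite[Section 2.2]{BEK} to construct a commutator of small support. The
labeling of the tree by paths is the standard one for iterated monodromy groups
\cite[Chapter 5]{Nek}. Taking the commutator of two elements that overlap in
one component (Claim~1 below) is a familiar device from the theory of branch
groups \cite{BGS}. The corresponding branching property is proved for a class
of cubic polynomials in \cite{HLW}.

\bigskip\noindent{\bfseries Outline of the paper.}
Section~\ref{sec:belyi} describes how the three cycles in the monodromy of $f$
overlap. In Section~\ref{sec:arbo} we pass to the iterates and prove the two
theorems.

\section{Dynamical Belyi maps}\label{sec:belyi}

\subsection{Normalized Belyi maps and their monodromy}

Put $x_1=0$, $x_2=1$, $x_3=\infty$. The index $j$ is always read modulo $3$.
Groups act on the right, and paths are composed from left to right.

\begin{definition}
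A rational map $f$ of degree $d$ is a \emph{normalized Belyi map of type}
$(d;e_1,e_2,e_3)$ if it fixes each $x_j$, has ramification index $e_j\geq2$ at
$x_j$, and is unramified elsewhere.
\end{definition}

By Riemann--Hurwitz we have
\begin{equation}\label{eq:RH}
e_1+e_2+e_3=2d+1.
\end{equation}
After conjugating $f$ by a M\"obius transformation that permutes the $x_j$, we
assume that $e_1\leq e_2\leq e_3$. Then $e_1,e_2<d$, because $e_2=e_3=d$ would
give $e_1=1$.

Let $X=\PP^1(\CC)\setminus\{0,1,\infty\}$, choose $t_0\in X$, and put
$\Gamma=\pi_1(X,t_0)$. Since $f^{-1}(X)\subseteq X$, each map
$f^n:f^{-n}(X)\to X$ is a connected covering. We let $G_n$ be its monodromy
group, i.e., the permutation group induced by $\Gamma$ on $f^{-n}(t_0)$. The
map $f$ is defined over $\QQ$ \cite[Proposition 1]{ABEGKM}, and by the usual
dictionary between coverings and function fields $G_n$ is the Galois group of
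$f^n(x)-t$ over $\QQb(t)$.

A \emph{lasso} around a point is a loop that follows a path to a small disc
about that point, runs once positively around the disc, and returns along the
same path. Any two lassos around $x_j$ based at $t_0$ are conjugate in
$\Gamma$. We choose such lassos $\gamma_j$ so that they generate $\Gamma$ and
satisfy
\[
\gamma_j\gamma_{j+1}\gamma_{j+2}=1.
\]
Any two of them generate $\Gamma$.

Write $f^{-1}(t_0)=\{z_1,\ldots,z_d\}$, and identify this fiber with the set
of letters $\Omega=\{1,\ldots,d\}$. Then $G_1$ is a transitive subgroup of
$S_d$, and $\gamma_j$ acts as an $e_j$-cycle $\sigma_j$. The following result
plays no role in the proof of Theorem~\ref{thm:main}.

\begin{proposition}[{\cite[Theorem 5.3]{LO}}]\label{prop:LO}
For the type $(6;4,4,5)$ the group $G_1$ is isomorphic to $S_5$. For every
other type, $G_1=S_d$ if some $e_j$ is even, and $G_1=A_d$ if all $e_j$ are
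odd.
\end{proposition}

\subsection{The supports of the three cycles}

Let $C_j\subseteq\Omega$ be the set of the $e_j$ letters moved by $\sigma_j$.

\begin{lemma}\label{lem:supp}\mbox{}
\begin{enumerate}
\item One letter $c$ lies in all three sets $C_j$. Every other letter lies in
exactly two of them.
\item For $j=1,2$ there is a letter $b_j\notin C_j$ such that
$C_j\sigma_{j+1}=(C_j\setminus\{c\})\cup\{b_j\}$. Moreover, $b_1\neq b_2$.
\item For $j=1,2$, a $G_1$-invariant equivalence relation on $\Omega$ with
$c\sim b_j$ has only one class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A letter fixed by two of the $\sigma_j$ would be fixed by the transitive
group $G_1$. So every letter lies in at least two of the $C_j$, and the
statement follows from \eqref{eq:RH}.

(2) We have
$C_j\sigma_{j+1}=C_j\sigma_j\sigma_{j+1}=C_j\sigma_{j+2}^{-1}$. By (1), each
letter of $C_j\setminus\{c\}$ is fixed by $\sigma_{j+1}$ or by $\sigma_{j+2}$,
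and hence belongs to this set. Call the one remaining element of the set
$b_j$. If $b_j=c$, then $C_j$ is invariant under
$\langle\sigma_j,\sigma_{j+1}\rangle=G_1$, which is impossible since $e_j<d$.
Hence $b_j\notin C_j$. By (1), no letter lies outside both $C_1$ and $C_2$, so
$b_1\neq b_2$.

(3) Let $B$ be the class containing $c$ and $b_j$. Since $\sigma_j$ fixes
$b_j$, it preserves $B$. Therefore $B\supseteq C_j\cup\{b_j\}$. By (2), the
class $B$ now contains both $c$ and $c\sigma_{j+1}$, so $\sigma_{j+1}$
preserves it too. Transitivity gives $B=\Omega$.
\end{proof}

\section{Arboreal Galois groups}\label{sec:arbo}

\subsection{Automorphisms of the tree}

Let $T_n$ be the tree of words of length at most $n$ in the alphabet $\Omega$.
We identify $\Aut(T_n)$ with $\Aut(T_{n-1})\wr S_d$ by writing
\[
g=((g|_1,\ldots,g|_d),\tau),\qquad\text{where}\quad (i,v)g=(i\tau,\,v\,g|_i)
\]
for a letter $i$ followed by a word $v$. We call $g|_i$ the \emph{component}
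of $g$ at $i$, and we put $\pi(g)=\tau$. Components multiply by the rule
$(gh)|_i=g|_i\,h|_{ig}$. In particular,
\begin{equation}\label{eq:conj}
(g^{-1}ug)|_{ig}=(g|_i)^{-1}\,u|_i\;g|_i\qquad\text{whenever }\pi(u)=1.
\end{equation}

\begin{definition}[{\cite[Section 2.1]{BEK}}]\label{def:En}
Put $E_1=S_d$ and, for $n\geq2$,
\[
E_n=\bigl\{((a_1,\ldots,a_d),\tau)\in E_{n-1}\wr S_d \bigm|
\sgn\pi(a_1)\cdots\sgn\pi(a_d)=\sgn\tau\bigr\}.
\]
\end{definition}

\subsection{The monodromy of $f^n$}

For each letter $i$ choose a path $\ell_i$ in $X$ from $t_0$ to $z_i$. We
label the points of $f^{-n}(t_0)$ by the words of length $n$, inductively: the
point $z_{(i,v)}$ is the endpoint of the lift of $\ell_i$ under $f^{n-1}$ that
starts at $z_v$. Applying $f$ deletes the last letter of a label, so $G_n$
becomes a subgroup of $\Aut(T_n)$. Restriction to $T_m$ maps it onto $G_m$ for
$m\leq n$.

From now on we fix $n\geq2$ and put $H=G_{n-1}$. We write $g_j\in G_n$ and
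$h_j\in H$ for the images of $\gamma_j$.

\begin{proposition}\label{prop:mon}\mbox{}
\begin{enumerate}
\item We have $G_n\subseteq H\wr G_1$. For every letter $i$ and every $h\in H$
there is a $g\in G_n$ with $ig=i$ and $g|_i=h$.
\item If $i\notin C_j$, then $g_j|_i=1$. If $i\in C_j$, then $(g_j^{e_j})|_i$
is conjugate to $h_j$ in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma$ let $\gamma^{(i)}$ be its lift under $f$ that starts at
$z_i$, and put $\gamma|_i=\ell_i\gamma^{(i)}\ell_{i\gamma}^{-1}\in\Gamma$.
Lifting the path $\gamma^{(i)}\simeq\ell_i^{-1}\,\gamma|_i\,\ell_{i\gamma}$
under $f^{n-1}$ shows that $(i,v)\gamma=(i\gamma,\,v\,\gamma|_i)$. So the image
of $\gamma$ in $G_n$ has as its component at $i$ the image of $\gamma|_i$ in
$H$. This proves the inclusion in (1).

Given $\delta\in\Gamma$, deform the loop $\ell_i^{-1}\delta\ell_i$ within $X$
so that it avoids the finite set $f^{-1}(\{0,1,\infty\})$. Its image under $f$
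is a loop $\gamma$ with $i\gamma=i$ and $\gamma|_i=\delta$. This proves the
rest of (1).

If $i\notin C_j$, the lift of $\gamma_j$ at $z_i$ is a lasso around an
unramified preimage of $x_j$. That point belongs to $X$, so $\gamma_j|_i=1$. If
$i\in C_j$, the lift of $\gamma_j^{e_j}$ at $z_i$ is homotopic to a lasso
around the ramified preimage, which is $x_j$ itself. So
$(\gamma_j^{e_j})|_i$ is conjugate to $\gamma_j$. This proves (2).
\end{proof}

\subsection{Determination of $G_n$}

A prime denotes the commutator subgroup. For $g\in G_m$ with $m\geq1$, let
$\chi(g)$ be the class of $\pi(g)$ in $G_1/G_1'$.

\begin{theorem}\label{thm:main}
For every normalized Belyi map and every $n\geq2$,
\[
G_n=\bigl\{((a_1,\ldots,a_d),\tau)\in G_{n-1}\wr G_1 \bigm|
\chi(a_1)\cdots\chi(a_d)=\chi(\tau)\bigr\}.
\]
\end{theorem}

The main task is to find enough elements in the normal subgroup
\[
N=\ker(\pi:G_n\to G_1)\subseteq H^d.
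\]

\begin{lemma}\label{lem:two}
For $j=1,2$ the group $N$ contains an element whose component at $c$ is
$H$-conjugate to $h_j$, whose component at $b_j$ is $H$-conjugate to
$h_j^{-1}$, and whose other components are trivial.
\end{lemma}

\begin{proof}
Put $u=g_j^{e_j}\in N$. Since $g_jg_{j+1}g_{j+2}=1$ and $u$ commutes with
$g_j$, we have
\begin{equation}\label{eq:key}
w:=g_{j+1}^{-1}\,u\,g_{j+1}=g_{j+2}\,u\,g_{j+2}^{-1}.
\end{equation}
By Proposition~\ref{prop:mon}(2), the components of $u$ are conjugate to $h_j$
on $C_j$ and trivial elsewhere. By \eqref{eq:conj}, those of $w$ are conjugate
to $h_j$ on $C_j\sigma_{j+1}=(C_j\setminus\{c\})\cup\{b_j\}$ and trivial
elsewhere.

Let $i\in C_j\setminus\{c\}$. Then $i\notin C_{j+1}$ or $i\notin C_{j+2}$, so
one of $g_{j+1}$ and $g_{j+2}^{-1}$ fixes $i$ and has trivial component there.
Hence $w|_i=u|_i$ by \eqref{eq:key} and \eqref{eq:conj}. The element $uw^{-1}$
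is therefore as required.
\end{proof}

\begin{lemma}\label{lem:N}
The group $N$ contains every $(a_1,\ldots,a_d)\in H^d$ with
$a_1\cdots a_d\in H'$.
\end{lemma}

\begin{proof}
\textbf{Claim 1}: $(H')^d\subseteq N$.

For $I\subseteq\Omega$ consider the subgroup
\[
K_I=\{u|_c \mid u\in N,\ u|_i=1\text{ for all }i\notin I\}\subseteq H.
\]
The group $K_\Omega$ is normal in $H$, by Proposition~\ref{prop:mon}(1) and
\eqref{eq:conj}. By Lemma~\ref{lem:two} it contains conjugates of the
generators $h_1,h_2$, so $K_\Omega=H$. Conjugation by elements of $N$ now shows
that every $K_I$ is normal in $H$.

Lemma~\ref{lem:two} thus gives $h_j\in K_{\{c,b_j\}}$ for $j=1,2$. Take
corresponding elements of $N$. Since $b_1\neq b_2$, their commutator is trivial
outside $c$. So the normal subgroup $K_{\{c\}}$ of $H=\langle h_1,h_2\rangle$
contains $[h_1,h_2]$, and hence contains $H'$. In other words, $N$ contains the
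copy of $H'$ in position $c$. By \eqref{eq:conj} and the transitivity of $G_1$,
it contains the copy of $H'$ in every position.

\medskip
We write the abelian group $H/H'$ additively, and denote the class of $h\in H$
by $\overline h$. The lemma follows from Claim~1 together with the next claim.

\medskip
\textbf{Claim 2}: The image $M$ of $N$ in $(H/H')^d$ contains all vectors with
coordinate sum zero.

Fix $j\in\{1,2\}$, and let $\varepsilon_i$ be the vector with entry
$\overline h_j$ at $i$ and zeros elsewhere. Define an equivalence relation on
$\Omega$ by letting $i\sim k$ if $\varepsilon_i-\varepsilon_k\in M$. By
\eqref{eq:conj}, the group $M$ is stable under permutation of the coordinates
by $G_1$, so the relation is $G_1$-invariant. Lemma~\ref{lem:two} gives
$c\sim b_j$. By Lemma~\ref{lem:supp}(3), all differences
$\varepsilon_i-\varepsilon_k$ lie in $M$. This proves the claim, because
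$\overline h_1$ and $\overline h_2$ generate $H/H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the homomorphism
\[
s:H\wr G_1\to H/H',\qquad
((a_1,\ldots,a_d),\tau)\mapsto\overline a_1+\cdots+\overline a_d.
\]
The components of $g_j$ are trivial outside $C_j$, and their product along the
cycle $\sigma_j$ is $(g_j^{e_j})|_c$, which is conjugate to $h_j$. Thus
$s(g_j)=\overline h_j$. Since the $g_j$ generate $G_n$, it follows that
\begin{equation}\label{eq:s}
s(g)=\overline h\qquad
\text{whenever $g\in G_n$ restricts to $h\in H$ on $T_{n-1}$.}
\end{equation}
The map $\chi$ factors through $H/H'$. Applying it to \eqref{eq:s} shows that
every element of $G_n$ satisfies the condition in the theorem.

Conversely, suppose that $a=((a_1,\ldots,a_d),\tau)\in H\wr G_1$ satisfies the
condition. Choose $g\in G_n$ that restricts to $a_1\cdots a_d$ on $T_{n-1}$.
Then $s(g)=s(a)$ by \eqref{eq:s}, and $\pi(g)\equiv\tau$ modulo $G_1'$. We have
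$\pi(G_n')=G_1'$ and $s(G_n')=0$. After multiplying $g$ by an element of
$G_n'$, we may therefore assume that $\pi(g)=\tau$ as well. Now $ag^{-1}$ lies
in $H^d$ and in the kernel of $s$. By Lemma~\ref{lem:N} it lies in $N$, so
$a\in G_n$.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.3.1]{BEK}}]\label{cor:BEK}
Suppose that the type of $f$ is neither $(4;3,3,3)$ nor $(6;4,4,5)$.
\begin{enumerate}
\item If some $e_j$ is even, i.e., if $G_1=S_d$, then $G_n=E_n$ for all
$n\geq1$.
\item If all $e_j$ are odd, i.e., if $G_1=A_d$, then $G_n$ is the $n$-fold
wreath product $A_d\wr\cdots\wr A_d$ for all $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two forms of each hypothesis agree by Proposition~\ref{prop:LO}. If
$G_1=S_d$, then $G_1'=A_d$ and $\chi=\sgn\circ\,\pi$. The recursion of
Theorem~\ref{thm:main} is then that of Definition~\ref{def:En}.

If all $e_j$ are odd, then \eqref{eq:RH} gives $d\geq4$, with equality only for
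the type $(4;3,3,3)$. So $d\geq5$ and $A_d'=A_d$. Hence $\chi$ is trivial, and
Theorem~\ref{thm:main} reads $G_n=G_{n-1}\wr A_d$.
\end{proof}

\begin{remark}\label{rem:exc}
For the type $(4;3,3,3)$, Theorem~\ref{thm:main} applies with $G_1=A_4$ and
$G_1/G_1'\simeq\ZZ/3\ZZ$. For the type $(6;4,4,5)$, it applies with
$G_1\simeq S_5$ and $G_1/G_1'\simeq\ZZ/2\ZZ$. For every type it gives
$|G_n|=|G_{n-1}|^d\,|G_1'|$, that is,
\[
|G_n|=|G_1|^{d^{n-1}}\,|G_1'|^{(d^{n-1}-1)/(d-1)}.
\]
\end{remark}

\begin{remark}
We have treated only the geometric groups, and not the arithmetic applications
in \cite{BEK}. We note that the specialization criterion
\cite[Theorem 2]{BEK}, as stated in the arXiv version, needs an additional
hypothesis. For $f(x)=-2x^3+3x^2$, the value $t=75/124$ meets the conditions
imposed there with $(p,q_1,q_2,q_3)=(3,5,7,31)$. However, $f(x)-t$ has
discriminant $108\,t(1-t)=(630/124)^2$, so its Galois group over $\QQ$ is not
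$S_3$.
\end{remark}

\end{document}
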